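# A short construction of α-dissipative solutions of the two-component Camassa–Holm system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grunert, Holden and Raynaud constructed global weak solutions of the two-component Camassa–Holm system that lose a prescribed fraction α of the concentrated energy at each wave breaking. We give a short, self-contained proof of their theorem, for all finite-energy data and all α ∈ [0,1]. One integration by parts controls the discontinuity in the Lagrangian equations, after which Banach's fixed point theorem applies directly. We also correct one clause of the original statement. The semigroup law always holds for the velocity, the density and the energy measure, but it can fail at exceptional times for the auxiliary measure ν.

## 1. Introduction

Consider the system

$$u_t+uu_x+p_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad p-p_{xx}=u^2+\tfrac12u_x^2+\tfrac12\rho^2 \tag{1}$$

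with $u_0\in H^1(\mathbb R)$ and $\rho_0\in L^2(\mathbb R)$. At wave breaking, energy can concentrate on a null set, and one must choose how much of it to keep.

**Known results.** For $\rho=0$, conservative solutions (keep all of it) and dissipative solutions (keep none) were constructed by Bressan and Constantin [1,2] and by Holden and Raynaud [10,11]. Grunert, Holden and Raynaud treated the system in [6,7]. In [8] they constructed the α-dissipative solutions, which lose the fraction α. The main results of [8] are:

- global existence and uniqueness in Lagrangian variables (Theorem 2.20);
- the resulting semigroup of weak solutions (Theorem 4.2);
- the jump law for the energy measure (Theorem 4.3).

Numbers refer to the arXiv version. To my knowledge, [8] contains the only proof for $0<\alpha<1$, and later work such as [4,5] relies on its construction. For the related Hunter–Saxton system there are explicit constructions [3,9], because its breaking times can be read off from the data. For (1) they depend on the unknown solution.

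The proof in [8] handles this dependence in several stages (Lemmas 2.8–2.16 and Theorem 2.18). It uses a second small parameter to isolate the particles about to break, and proves monotonicity properties for them. It compares two iterates separately before, between and after their breaking times. It then closes a two-step recursion involving a "discontinuity residual", and shows that the breaking times of the iterates converge.

**What is new.** We replace these stages by three observations.

1. Each particle is described by a *linear* equation $a''=\frac12Va$. Dissipation only multiplies its densities by $(1-\alpha)^N$, where $N$ counts the zeros of $a$.
2. For short times, the factors belonging to two solutions $a,\tilde a$ differ only where $|a|\le\delta:=\|a-\tilde a\|_\infty$. The energy involved is $4|a'|^2$, and one integration by parts gives $\int_{\{|a|\le\delta\}}|a'|^2\,dt\le C\delta$.
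3. Iteration on the pressure and its gradient is then a contraction in the norm $\sup_\xi\int_0^T|\cdot|\,dt$.

No breaking times are compared, and the local theory needs no decay at infinity. The correction to the semigroup law (Theorem 2(iv) and Section 7) also appears to be new.

The Lagrangian system and the maps $L,M$ below come from [8,10]. The square root of the Jacobian is a known variable. Lenells used it for the Hunter–Saxton equation and, in complex form, for the two-component system [13,14]. Lee used it for conservative periodic Camassa–Holm solutions [12]; see also [15, (4.2)]. Testing an equation with a truncation of its solution is a standard device from elliptic theory. Independence of the solution from ν was proved for the scalar dissipative case in [4]. The proofs below use only textbook analysis.

## 2. Statement

Fix $\alpha\in[0,1]$.

### Lagrangian variables

Let $\mathcal H$ be the set of tuples $\Theta=(y,U,q,w,k,h,r)$ of real functions of $\xi\in\mathbb R$ such that

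$$y-\mathrm{id},\,U\in W^{1,\infty},\qquad q=y_\xi,\quad w=U_\xi,\qquad k,h,r\in L^\infty,$$

$$q\ge0,\qquad 0\le k\le h,\qquad qk=w^2+r^2\quad\text{a.e.}, \tag{2}$$

and $\Sigma:=\int(U^2q+h)\,d\xi<\infty$. Our $k$ is called $\bar h$ in [8]. The phase space of [8] is the subset $\mathcal G\subset\mathcal H$ on which, in addition,

$$U,\ q-1,\ w,\ r\in L^2,\qquad (q+h)^{-1}\in L^\infty,\qquad \lim_{\xi\to-\infty}(y(\xi)-\xi)=0.$$

(The further condition on an auxiliary function $g$ in [8, Definition 2.7] is redundant, as noted there.)

Put

$$m=2U^2q+k,\qquad V=U^2-P,$$

where, with $\sigma=\operatorname{sgn}(\xi-\eta)$,

$$(P,Q)(\xi)=\frac14\int(1,-\sigma)\,e^{-|y(\xi)-y(\eta)|}\,m(\eta)\,d\eta. \tag{3}$$

The equations are

$$y_t=U,\qquad U_t=-Q, \tag{4}$$

$$q_t=w,\qquad w_t=\tfrac12k+Vq,\qquad k_t=2Vw, \tag{5}$$

$$k(t)=\big(1-\alpha\mathbf 1_{\{q(t)=0\}}\big)\,k(t-)\qquad(t>0), \tag{6}$$

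$$h_t=2Vw,\qquad r_t=0. \tag{7}$$

A *solution* is a measurable family $\Theta(t)$ with the following properties. The functions $y-\mathrm{id}$, $U$, $q=y_\xi$, $w=U_\xi$, $k$, $h$, $r$ are bounded on bounded time intervals. Equation (4) holds in integrated form. For a.e. $\xi$, the functions $q,w,h,r$ are locally Lipschitz in $t$, the function $k$ is right-continuous and piecewise Lipschitz with locally finitely many jumps, (5) and (7) hold for a.e. $t$, and (6) holds for all $t>0$. The remark after Lemma 1 compares this with the definition in [8].

**Theorem 1.** *Every $\Theta_0\in\mathcal H$ is the initial value of a unique global solution $S_t\Theta_0$. The maps $S_t$ form a semigroup on $\mathcal H$ and conserve $\Sigma$. The collision times of a label, meaning the times with $q(t)=0<k(t-)$, are at least $2\pi/\sqrt\Sigma$ apart.*

*The set $\mathcal G$ is invariant. For data in $\mathcal G$, the following are locally Lipschitz in time: $y-\mathrm{id}$ in $L^\infty$; $U,q-1,w,r$ in $L^2\cap L^\infty$; and $h$ in $L^1\cap L^\infty$.*

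### Eulerian variables

Let $\mathcal D$ consist of all $W=(u,\rho,\mu,\nu)$ with $u\in H^1$, $\rho\in L^2$, and finite Borel measures $0\le\mu\le\nu$ such that $\mu_{\rm ac}=(u_x^2+\rho^2)\,dx$. Write $y_\#g$ for the push-forward of $g\,d\xi$ by $y$. Define $M:\mathcal H\to\mathcal D$ by

$$u\circ y=U,\qquad \rho\,dx=y_\#r,\qquad \mu=y_\#k,\qquad \nu=y_\#h.$$

With $f=d\mu/d\nu\in[0,1]$, define $L:\mathcal D\to\mathcal G$ by

$$y(\xi)=\sup\{x:x+\nu((-\infty,x))<\xi\},\qquad U=u\circ y,$$

$$h=1-q,\qquad k=(f\circ y)h,\qquad r=(\rho\circ y)q.$$

Lemma 3 shows that these maps are well defined. Set $T_t=MS_tL$.

**Theorem 2.** *Let $W=(u_0,\rho_0,\mu_0,\nu_0)\in\mathcal D$ and $(u,\rho,\mu,\nu)(t)=T_tW$.*

**(i)** *The pair $(u,\rho)\in L^\infty([0,\infty);H^1\times L^2)$ is a weak solution of (1) with data $(u_0,\rho_0)$. In distributions on $t>0$,*

$$(u^2+\mu)_t+\big(u(u^2+\mu)\big)_x\le(u^3-2pu)_x, \tag{8}$$

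*and equality holds if $\mu$ is replaced by $\nu$.*

**(ii)** *Let $E(t)=\int u^2dx+\mu(t)(\mathbb R)$. The lost energy satisfies*

$$E(0)-E(t)=(\nu-\mu)(t)(\mathbb R)-(\nu_0-\mu_0)(\mathbb R).$$

*It is nondecreasing and right-continuous, hence upper semicontinuous.*

**(iii)** *In the weak-star topology, $\nu$ is continuous and $\mu$ is right-continuous with left limits $\mu^-$. For every $t>0$,*

$$\mu(t)=\mu^-_{\rm ac}(t)+(1-\alpha)\mu^-_{\rm s}(t).$$

*For all but countably many $t$, we have $\mu^-(t)=\mu(t)=\mu_{\rm ac}(t)$.*

**(iv)** *The triple $(u,\rho,\mu)(t)$ does not depend on $\nu_0$ and evolves by a semigroup. The identity $T_{t+s}W=T_tT_sW$ also holds in the fourth component whenever $\mu(s)$ has no atoms or $\mu(s)=\nu(s)$.*

In particular, the full identity in (iv) holds for all but countably many $s$. It holds for all $s$ if $\alpha=1$, or if $\alpha=0$ and $\mu_0=\nu_0$. It is asserted without restriction in [8, Theorem 4.2], but Section 7 shows that this is false for every $\alpha<1$.

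## 3. One particle

In this section $V$ is a given real, locally bounded, measurable function of $t$. The data are real numbers $q_0,k_0\ge0$ and $w_0,r$ with $q_0k_0=w_0^2+r^2$. Let $(a,b)$ be the complex solution of

$$a'=\tfrac12b,\quad b'=Va,\qquad a(0)=\sqrt{q_0},\quad b(0)=\begin{cases}(w_0+ir)/\sqrt{q_0},&q_0>0,\\ \sqrt{k_0},&q_0=0.\end{cases}$$

If $q_0+k_0=0$, put $\theta=1$. Otherwise $(a,b)$ never vanishes, and we put $\theta(t)=(1-\alpha)^{N(t)}$, where $N(t)$ is the number of zeros of $a$ in $(0,t]$ and $0^0=1$.

**Lemma 1.** *If $q_0+k_0>0$ and $V\ge-K$ with $K>0$, then the zeros of $a$ are at least $\pi\sqrt{2/K}$ apart. For all data as above, (5)–(6) has exactly one solution, given by*

$$q=\theta|a|^2,\qquad w+ir=\theta\,\bar ab,\qquad k=\theta|b|^2. \tag{9}$$

*In particular $q,k\ge0$ and $qk=w^2+r^2$ at all times.*

*Proof.* If $a(t_1)=a(t_2)=0$, integration by parts and Wirtinger's inequality give

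$$0<\int_{t_1}^{t_2}|a'|^2=-\frac12\int_{t_1}^{t_2}V|a|^2\le\frac K2\,\frac{(t_2-t_1)^2}{\pi^2}\int_{t_1}^{t_2}|a'|^2.$$

This is the first claim.

Since $(\bar ab)'=\frac12|b|^2+V|a|^2$ is real, $\operatorname{Im}\bar ab\equiv r$. Hence $\theta\equiv1$ if $r\ne0$, so the imaginary part of (9) always holds. Differentiation shows that $(|a|^2,\operatorname{Re}\bar ab,|b|^2)$ solves the linear system (5). At a zero of $a$ its first two entries vanish, so (6) amounts to multiplying the whole triple by $1-\alpha$. Thus (9) is a solution.

Two solutions that agree on $[0,t_0)$ agree at $t_0$, by continuity and (6). Two solutions that agree at $t_0$ also agree slightly beyond it, where both solve (5) without jumps. This proves uniqueness. ∎

*Remark.* In [8, Definition 2.2] the jump is imposed at the successive times $\tau_1<\tau_2<\cdots$ at which $q$ returns to zero. By the same computation and induction on $n$, these are the positive zeros of a nontrivial $a$ (only the first one if $\alpha=1$), and (9) holds. So the two jump rules agree. That definition assumes only $k\in L^2$, but $|k|\le k_0+\int|h_t|\,dt$ shows that $k$ is bounded. Our uniqueness class therefore contains that of [8].

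The next lemma is the only estimate needed to handle the discontinuity.

**Lemma 2.** *Let $T\le1$ and $|V|,|\tilde V|\le1/T$ on $[0,T]$. The corresponding solutions with the same data satisfy $q+k\le C(q_0+k_0)$ and*

$$\int_0^T\big(|q-\tilde q|+|k-\tilde k|\big)\,dt\le CT\,(q_0+k_0)\int_0^T|V-\tilde V|\,dt,$$

*where $C$ is an absolute constant.*

*Proof.* By homogeneity assume $q_0+k_0=1$. Put $\varepsilon=\int_0^T|V-\tilde V|$. Gronwall's inequality gives

$$|a|+|b|+|\tilde a|+|\tilde b|\le C,\qquad |a-\tilde a|+|b-\tilde b|\le C\varepsilon.$$

The bound on $q+k$ follows. Integrating $(a-\tilde a)'=\frac12(b-\tilde b)$ gains a factor $T$:

$$\delta:=\sup_{[0,T]}|a-\tilde a|\le CT\varepsilon.$$

By (9),

$$|q-\tilde q|+|k-\tilde k|\le C\varepsilon+|\theta-\tilde\theta|\,(|a|^2+|b|^2).$$

It suffices to bound the integral of the last term by $C\delta$.

Since $\pi\sqrt{2T}>T$, each of $a,\tilde a$ has at most one zero in $[0,T]$. If $r\ne0$ or $q_0=0$, then $\theta=\tilde\theta=1$ and we are done. Otherwise $a$ is real, starts positive, and changes sign at its zero, if it has one. Hence

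$$\theta=1-\alpha\mathbf 1_{\{a\le0\}}, \tag{10}$$

and likewise for $\tilde\theta$. It follows that $|\theta-\tilde\theta|\le\mathbf 1_{\{|a|\le\delta\}}$.

On $\{|a|\le\delta\}$ we have $a^2\le C\delta$. For $b^2$, let $\psi(s)=\max(-\delta,\min(s,\delta))$. Then $(\psi(a))'=\frac12b\,\mathbf 1_{\{|a|\le\delta\}}$ a.e., so

$$\frac12\int_0^Tb^2\,\mathbf 1_{\{|a|\le\delta\}}\,dt=\Big[\psi(a)\,b\Big]_0^T-\int_0^T\psi(a)\,Va\,dt\le C\delta.\qquad∎$$

## 4. Proof of Theorem 1

During the iteration $y$ need not be monotone. We therefore replace the kernel in (3) by

$$\Gamma(\xi,\eta)=e^{-\sigma(y(\xi)-y(\eta))}=e^{-|\xi-\eta|}\,e^{-\sigma(\zeta(\xi)-\zeta(\eta))},\qquad\zeta=y-\mathrm{id}, \tag{11}$$

which is the same kernel when $y$ is nondecreasing. Call the resulting functions $\hat P,\hat Q$. For $\zeta\in W^{1,\infty}$ and $m\in L^\infty$,

$$\hat P-\hat Q=\tfrac12e^{-y}\int_{-\infty}^\xi e^ym\,d\eta,\qquad \hat P+\hat Q=\tfrac12e^{y}\int_\xi^\infty e^{-y}m\,d\eta.$$

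Thus $\hat P,\hat Q\in W^{1,\infty}$, with

$$\hat P_\xi=\hat Qy_\xi,\qquad \hat Q_\xi=\hat Py_\xi-\tfrac12m. \tag{12}$$

### Step 1. The contraction

Let $A\ge1$ bound $|\zeta_0|$, $|U_0|$ and $q_0+k_0$. Constants $C_A$ depend only on $A$. Take $R>0$ and $0<T\le(4A^2+R)^{-1}$.

Let $B$ be the set of measurable $F=(P,Q):[0,T]\times\mathbb R\to\mathbb R^2$ such that every $F(t,\cdot)$ is bounded by $R$ and $R$-Lipschitz. Put

$$d(F,\tilde F)=\sup_\xi\int_0^T|F-\tilde F|(t,\xi)\,dt,$$

and identify functions at distance zero. This space is complete. Indeed, a Cauchy sequence converges in $C_b(\mathbb R;L^1(0,T))$. A subsequence converges for a.e. $t$ at all rational $\xi$, hence at all $\xi$, and the bounds pass to the limit.

Given $F\in B$, define $U$ and $y$ by integrating (4), and set $V=U^2-P$. Define $(q,w,k)$ for a.e. $\xi$ by Lemma 1. These functions are jointly measurable, by Picard iteration for $(a,b)$ and by (10). With $m=2U^2q+k$, set $\Phi(F)=(\hat P,\hat Q)$.

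The choice of $T$ gives

$$|U|,\ |U_\xi|,\ |\zeta|,\ |y_\xi|\le2A,\qquad |V|\le1/T.$$

By Lemma 2, $q+k+m\le C_A$. So (11) and (12) give

$$\|\Phi(F)(t)\|_{W^{1,\infty}}\le C_A.$$

Now let $d=d(F,\tilde F)$. For every label,

$$|U-\tilde U|\le d,\qquad |y-\tilde y|\le d,\qquad \int_0^T|V-\tilde V|\,dt\le2d.$$

Lemma 2 and (11) yield

$$\int_0^T|m-\tilde m|(t,\eta)\,dt\le C_ATd\quad\text{for a.e. }\eta,\qquad |\Gamma-\tilde\Gamma|\le C_A\,d\,e^{-|\xi-\eta|}.$$

By Fubini's theorem,

$$d(\Phi F,\Phi\tilde F)\le C_A\sup_\xi\int e^{-|\xi-\eta|}\int_0^T\big(d+|m-\tilde m|\big)\,dt\,d\eta\le C_AT\,d.$$

Since $T\le1/R$, the map $\Phi$ is a contraction of $B$ whenever $R\ge R_0(A)$, for a suitable $R_0(A)$. Let $(P,Q)=(\hat P,\hat Q)$ be its fixed point.

### Step 2. The fixed point gives the unique local solution

Differentiate the integrated form of (4) in $\xi$ and use (12). For a.e. $\xi$,

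$$(y_\xi)_t=U_\xi,\qquad (y_\xi)_{tt}=\tfrac12m-Py_\xi.$$

By (5), $q_t=w$ and $q_{tt}=\frac12m-Pq$, with the same initial data. Hence $y_\xi=q\ge0$ and $U_\xi=w$. In particular (11) is the kernel in (3).

Define $h$ and $r$ by (7). By (5)–(7),

$$h-k\ \text{ is a nondecreasing, right-continuous step function of }t. \tag{13}$$

We have thus obtained a solution on $[0,T]$, and it satisfies (2).

Conversely, for any solution with these data, $P$ and $Q$ are bounded, and Lemma 1 gives $q\ge0$. By (12), its pair $(P,Q)$ lies in $B$ and is a fixed point of $\Phi$ once $R$ is large and $T$ is small. So any two solutions agree for a short time. If they agree on $[0,t_0)$, they agree at $t_0$ by continuity and (6), and the argument restarts there. This proves uniqueness.

### Step 3. Conservation of Σ

Let $e=U^2q+h\ge0$. By (4), (5), (7) and (12),

$$e_t=-2UQq+3U^2w-2Pw=J_\xi,\qquad J=U^3-2PU. \tag{14}$$

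The flux $J$ is bounded. Integrating (14) over $[0,t]\times[-n,n]$ and letting $n\to\infty$ shows that $e(t)\in L^1$.

By (2), $|(U^2)_\xi|=2|Uw|\le U^2q+k\le e$, so $U^2$ has limits at $\pm\infty$. These limits vanish, because $U^2q$ is integrable while $q=y_\xi$ has infinite integral on each half-line. Hence $J\to0$ at $\pm\infty$. The same integration, with dominated convergence, now gives $\int e(t)\,d\xi=\Sigma$. Consequently

$$U^2\le\Sigma,\qquad |Q|\le P\le\tfrac12\Sigma,\qquad -\tfrac12\Sigma\le V\le\Sigma. \tag{15}$$

### Step 4. Continuation

We have $|\zeta_t|\le\sqrt\Sigma$. Since $2|w|\le q+h$, also

$$|(q+h)_t|=|(1+2V)w|\le(\tfrac12+\Sigma)(q+h). \tag{16}$$

So one constant $A$ serves for all starting times in any bounded interval, and Steps 1–3 can be repeated there with a fixed time step. The solution is therefore global. Uniqueness gives the semigroup law. By (9), collision times are zeros of a nontrivial $a$, so Lemma 1 and (15) give their separation.

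Finally let $\Theta_0\in\mathcal G$. The following bounds are locally uniform in time. The functions $k,m$ are bounded in $L^1\cap L^\infty$, so (11) and Young's inequality bound $P,Q$ in $L^2\cap L^\infty$. Equations (4) and (5) then bound, in turn, $U$, $V$, $w_t$, $w$ and $q-1$ in $L^2\cap L^\infty$. Hence $h_t=2Vw$ is bounded in $L^1\cap L^\infty$. This also gives the stated Lipschitz continuity.

Inequality (16) keeps $q+h$ bounded away from zero. Since $U(t,-\infty)=0$, dominated convergence gives $\zeta(t,-\infty)=0$. So $\mathcal G$ is invariant. ∎

## 5. The change of variables

We use the ordinary substitution rule: if $\varphi:\mathbb R\to\mathbb R$ is nondecreasing, Lipschitz and onto, then $\varphi_\#\varphi'=dx$. In particular, $\varphi'=0$ a.e. on the preimage of a null set, and $(g\circ\varphi)'=(g'\circ\varphi)\varphi'$ for locally absolutely continuous $g$. Such products are read as zero where $\varphi'=0$.

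**Lemma 3.** *The maps $M$ and $L$ are well defined, and $ML=\mathrm{id}$. If $\Theta\in\mathcal H$ and $M\Theta=(u,\rho,\mu,\nu)$, then*

$$w=(u_x\circ y)q,\qquad r=(\rho\circ y)q, \tag{17}$$

*and for every integrable $g\ge0$,*

$$(y_\#g)_{\rm ac}=y_\#(g\mathbf 1_{\{q>0\}}),\qquad (y_\#g)_{\rm s}=y_\#(g\mathbf 1_{\{q=0\}}). \tag{18}$$

*Proof. The map $M$.* Use Borel representatives, with $q=y'$ where the derivative exists and $q=0$ elsewhere. Then $q$ vanishes on every fibre of $y$ that is not a single point. Let $\iota(x)=\min y^{-1}(x)$.

The set $X=\{q\circ\iota=0\}$ has preimage $\{q=0\}$, so $|X|=\int_{\{q=0\}}q=0$. Thus $y_\#(g\mathbf 1_{\{q=0\}})$ is singular. Put $g^*=(g/q)\circ\iota$ off $X$ and $g^*=0$ on $X$. Then $g\mathbf 1_{\{q>0\}}=(g^*\circ y)q$, whose push-forward is $g^*dx$. This proves (18).

By (2), $w=r=0$ a.e. on $\{q=0\}$. So $w=(w^*\circ y)q$ and $r=(r^*\circ y)q$, and

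$$\mu_{\rm ac}=k^*dx=\big((w^*)^2+(r^*)^2\big)dx.$$

In particular $w^*,r^*\in L^2$. Substitution gives $U(\xi_2)-U(\xi_1)=\int_{y(\xi_1)}^{y(\xi_2)}w^*dx$. Hence $u$ is well defined, $u_x=w^*$ and $\rho=r^*$. Also $\int u^2dx=\int U^2q\,d\xi<\infty$. This proves (17) and $M\Theta\in\mathcal D$.

*The map $L$.* By its definition, $y$ satisfies

$$y(\xi)=x\iff x+\nu((-\infty,x))\le\xi\le x+\nu((-\infty,x]). \tag{19}$$

It follows that $y$ is nondecreasing and 1-Lipschitz, that $y-\mathrm{id}$ is bounded and tends to zero at $-\infty$, and that $y_\#1=\lambda:=dx+\nu$.

Let $j=dx/d\lambda$. It vanishes at the atoms of $\lambda$, which are the values of $y$ on its intervals of constancy. Hence, for locally integrable $g$,

$$\int_{\xi_1}^{\xi_2}(gj)\circ y\,d\xi=\int_{[y(\xi_1),y(\xi_2)]}gj\,d\lambda=\int_{y(\xi_1)}^{y(\xi_2)}g\,dx.$$

Taking $g=1$ and $g=u_x$ shows that $q=j\circ y$ and that $U$ is locally absolutely continuous with $w=(u_xj)\circ y$. Therefore $y_\#h=\nu$, $y_\#k=\mu$ and $y_\#r=\rho\,dx$.

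On a Lebesgue null set, $j=0$ holds $\lambda$-a.e. So

$$jf(1-j)\,\lambda=j\mu=j\mu_{\rm ac}=j^2(u_x^2+\rho^2)\,\lambda.$$

Composing the densities with $y$ gives $qk=w^2+r^2$. Finally, $w^2+r^2\le h=1-q\in L^1\cap L^\infty$ and $\int U^2d\xi=\int u^2d\lambda<\infty$. Thus $LW\in\mathcal G$ and $MLW=W$. ∎

Let $\varphi$ be nondecreasing and Lipschitz, with $\varphi-\mathrm{id}$ bounded. We do not require it to be invertible. Define $\Theta\circ\varphi$ by composing $y,U$ with $\varphi$ and replacing each $g\in\{q,w,k,h,r\}$ by $(g\circ\varphi)\varphi'$. Substitution shows that $\Theta\circ\varphi\in\mathcal H$ and $M(\Theta\circ\varphi)=M\Theta$.

**Lemma 4.** *For $\Theta\in\mathcal H$ we have $S_t(\Theta\circ\varphi)=(S_t\Theta)\circ\varphi$. If $M\Theta=(u,\rho,\mu,\nu)$, and either $\mu=\nu$ or $\mu$ has no atoms, then $MS_t\Theta=T_tM\Theta$.*

*Proof.* By substitution in (3), the pair $(P,Q)$ of $(S_t\Theta)\circ\varphi$ is that of $S_t\Theta$ composed with $\varphi$. Here we use that $\operatorname{sgn}(\xi-\eta)=\operatorname{sgn}(\varphi(\xi)-\varphi(\eta))$ for $\varphi'(\eta)\,d\eta$-a.e. $\eta$. Equations (5)–(7) are preserved when all five densities are multiplied by a nonnegative constant. So $(S_t\Theta)\circ\varphi$ is a solution, and uniqueness gives the first claim.

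For the second claim it now suffices to show that

$$\Theta=(LM\Theta)\circ\varphi,\qquad\text{where }\ \varphi(\xi)=y(\xi)+\int_{-\infty}^\xi h\,d\eta.$$

Since $y$ is monotone and $\nu=y_\#h$,

$$\nu((-\infty,y(\xi)))\le\int_{-\infty}^\xi h\,d\eta\le\nu((-\infty,y(\xi)]). \tag{20}$$

By (19), the two states have the same $y$. They therefore have the same $U,q,w$, the same $r$ by (17), and the same $h=\varphi'-q$.

It remains to check that $k=(f\circ y)h$. If $\mu=\nu$, both sides equal $h$. In general both sides push forward to $\mu$. If $\mu$ has no atoms, the analogue of (20) shows that both have the primitive $\mu((-\infty,y(\xi)])$, so they are equal. ∎

## 6. Proof of Theorem 2

Let $\Theta(t)=S_tLW$.

**(ii)** We have $E(t)=\Sigma-\int(h-k)(t)\,d\xi$, and this integral equals $(\nu-\mu)(t)(\mathbb R)$. The claims follow from (13) and dominated convergence.

**(iii)** Apply dominated convergence to $\int\chi(y)h\,d\xi$ and $\int\chi(y)k\,d\xi$, for $\chi\in C_c(\mathbb R)$. This gives the continuity statements and $\mu^-(t)=y(t)_\#k(t-)$. The jump law is then (6) combined with (18).

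Let $Z_t=\{\xi:q(t,\xi)=0<k(t-,\xi)\}$. By Theorem 1, after discarding a fixed null set of labels, $Z_t$ and $Z_s$ are disjoint whenever $0<|t-s|<2\pi/\sqrt\Sigma$. Hence only countably many $Z_t$ have positive measure. At all other times, (18) gives $\mu^-_{\rm s}(t)=0$.

**(i)** We have $\|u\|_{H^1}^2+\|\rho\|_{L^2}^2\le\Sigma$. The function $u$ is jointly continuous, because it is uniformly Hölder in $x$ and $y,U$ are Lipschitz in $t$. Also $\rho$ is weakly continuous in $L^2$, because $\rho\,dx=y_\#r$.

Define $p=\frac14e^{-|\cdot|}*(2u^2dx+\mu)$. By (iii), it satisfies the third equation of (1) for a.e. $t$. Moreover $P=p\circ y$, so $Qq=P_\xi=(p_x\circ y)q$.

For $\chi\in C_c^\infty([0,\infty)\times\mathbb R)$ we have $\frac d{dt}\chi(t,y)=(\chi_t+u\chi_x)(t,y)$. Multiply by a density $g(t,\xi)$ and integrate by parts in $t$. If $g$ is locally Lipschitz in $t$, with $g$ and $g_t$ locally bounded, we obtain the weak form, including the initial term, of

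$$(y_\#g)_t+(u\,y_\#g)_x=y_\#(g_t).$$

We use three choices of $g$.

- For $g=r$ we get $\rho_t+(u\rho)_x=0$.
- For $g=Uq$ we have $g_t=-Qq+Uw$. We get $u_t+(u^2)_x=-p_x+uu_x$, which is the first equation of (1).
- For $g=U^2q+h$, equation (14) gives $(u^2+\nu)_t+(u(u^2+\nu))_x=(u^3-2pu)_x$.

For the nondecreasing step function $g=h-k$, the same integration by parts with $\chi\ge0$ gives $(\nu-\mu)_t+(u(\nu-\mu))_x\ge0$. Subtracting proves (8).

**(iv)** Let $\Pi$ delete the fourth component, and put $\bar T_t(u,\rho,\mu)=\Pi T_t(u,\rho,\mu,\mu)$. For any $\Theta\in\mathcal H$, let $\Theta^\flat\in\mathcal H$ be obtained by replacing $h$ by $k$. Since $h$ does not enter the other equations, $S_t\Theta$ and $S_t\Theta^\flat$ differ only in $h$. Lemma 4, applied to $\Theta^\flat$, gives

$$\Pi MS_t=\bar T_t\,\Pi M\quad\text{on }\mathcal H.$$

Composing with $L$ gives $\Pi T_t=\bar T_t\Pi$. Since $S_t$ is a semigroup and $\Pi M$ maps onto $\Pi\mathcal D$, the maps $\bar T_t$ form a semigroup. The last assertion is Lemma 4 applied to $S_sLW$. ∎

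*Remark (parameters).* Like [8], we have worked with the normalized system (1). A positive coefficient in front of $\rho^2$ is removed by scaling $\rho$. To allow a term $\kappa u$ in the equation for $p$, replace $U^2$ by $U^2+\kappa U$ in $m$ and $V$, change $p$ accordingly, and add $\kappa U^2$ to the flux $J$ and $\kappa u^2$ to the flux in (8). Then $|P|,|Q|\le\Sigma/2+|\kappa|\sqrt\Sigma$, and $m\in L^2$ because $\|Uq\|_2^2\le\|q\|_\infty\Sigma$. Apart from the constants, including the time step and the separation of collisions, the proofs are unchanged.

## 7. The restriction on ν is necessary

**Proposition.** *For every $\alpha<1$ there are $W\in\mathcal D$ and $s,t>0$ such that $T_{t+s}W$ and $T_tT_sW$ have different fourth components.*

*Proof.* Define $\Theta^1\in\mathcal G$ by

$$y(0)=0,\qquad q=\mathbf 1_{\mathbb R\setminus[0,2]},\qquad h=\mathbf 1_{[0,2]},\qquad k=\mathbf 1_{[0,1]},\qquad U=w=r=0.$$

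The labels in $(1,2)$ keep $q=k=0$ and $h=1$ forever. Almost every other label starts from $(a,b)=(1,0)$ or $(0,1)$. Since $|V|\le2$, there is $s>0$ such that all these other labels have $q>0$ on $(0,s]$.

Let $\Theta^2$ be $S_s\Theta^1$ with the signs of $U$ and $w$ reversed, and put $W=M\Theta^2$. In $\Theta^2$ we have $k=0$ a.e. on $\{q=0\}$. So (18) and Lemma 4 give $T_tW=MS_t\Theta^2$ for all $t$. The fourth component of $T_tW$ therefore always has an atom, carried by the labels in $(1,2)$.

Equations (4), (5) and (7) are invariant under $(t,U,w)\mapsto(s-t,-U,-w)$. By uniqueness and (6), $S_s\Theta^2$ is $\Theta^1$ with $k$ multiplied by $1-\alpha$. Thus

$$T_sW=(0,0,(1-\alpha)\delta_0,2\delta_0).$$

In $LT_sW$, almost every label has $q+k>0$. Since $\alpha<1$, this persists by (9). For the restarted solution, $\{q(t)=0\}$ therefore coincides a.e. with $Z_t$, which is null for all but countably many $t$. At those times, (18) shows that the fourth component of $T_tT_sW$ is absolutely continuous. It therefore differs from that of $T_{t+s}W$. ∎

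The cause is that $M$ forgets how $k/h$ varies along an interval on which $y$ is constant. Hence $LM$ is not the identity modulo relabeling, contrary to [8, Theorem 3.11]. By Theorem 2(ii) and (iv), this affects only the recorded location of energy already lost. It does not affect $u$, $\rho$, $\mu$ or the amount lost.
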